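\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pos}{pos}
\newcommand{\K}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\owe}{\mathcal{O}}
\newcommand{\git}{/\!\!/}
\newcommand{\hilbg}{\operatorname{Hilb}^{G}}
\numberwithin{equation}{section}

\begin{document}

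\title[Universality of the coherent component]{Moduli of McKay quiver representations for nonabelian groups:\\ universality of the coherent component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G\subset\GL(n,\K)$ and a generic parameter $\theta$, we study the coherent component $Y_\theta$ of the moduli space of $\theta$-stable McKay quiver representations. Over $\C$ this variety is smooth for subgroups of $\GL(2)$ and of $\SL(3)$. We show that for every $n\geq 3$, every monomial blow-up of a not-necessarily-normal affine toric $n$-fold is an open subset of some $Y_\theta$. In particular, the coherent component can be nonnormal in dimension three. We also show that the singularities of every $\Q$-rational variety of dimension $n-2\geq2$ occur, up to a smooth factor, for subgroups of $\SL(n,\C)$.
\end{abstract}

\maketitle

\section{Introduction}

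In this paper we ask which varieties lie in the coherent component $Y_\theta$ of a fine moduli space $\mathcal M_\theta$ of McKay quiver representations when the finite group $G\subset\GL(n,\K)$ is allowed to be nonabelian. Here $\K$ is an algebraically closed field in which $r:=|G|$ is invertible. We prove that every toric singularity occurs in its own dimension as soon as that dimension is at least three, and that from dimension four onwards the singularities need not be toric.

The interest in $Y_\theta$ comes from the McKay correspondence, where it is the natural candidate for a resolution of $\A^n_\K/G$. For generic $\theta$ it is a crepant resolution when $G\subset\SL(3,\C)$, by Bridgeland--King--Reid~\cite{BKR} (see \cite[Theorem~2.5]{CrawIshii}). It is a resolution when $G\subset\GL(2,\C)$ (see Ishii~\cite[\S2.3]{Ishii}). For abelian $G$ and any $n$, Craw--Maclagan--Thomas~\cite[Theorem~1.1]{CMT1} proved that $Y_\theta$ is a not-necessarily-normal toric variety, projective and birational over $\A^n_\K/G$. Their construction presents it as the blow-up of a monomial ideal. They also found an abelian subgroup of $\GL(6,\K)$ for which Nakamura's scheme $\hilbg$, which is one of the $Y_\theta$, is not normal~\cite{CMT2}. The results we know in dimension three point the other way. K\c{e}dzierski~\cite{Kedzierski} and Kaijima~\cite{Kaijima} showed that $\hilbg$ has at worst conifold singularities when $G\subset\GL(3,\K)$ is abelian without pseudoreflections and the quotient is canonical.

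It was conjectured in \cite[Conjecture~4.6]{CMT1} that the construction of $Y_\theta$ extends to nonabelian groups. Over $\C$ this is essentially known (see \cite[Proposition~2.2]{CrawIshii} and Yamagishi~\cite[\S2.1]{Yamagishi}), and Proposition~\ref{prop:coherent} gives a short proof over $\K$. Our first main result is a converse to the theorem of Craw--Maclagan--Thomas in this setting: every variety of the kind that their theorem produces is open in a coherent component.

\begin{theorem}\label{thm:toric}
Let $n\geq3$, and assume that $\K$ does not have characteristic $2$ or $3$. Let $U$ be the blow-up of an $n$-dimensional not-necessarily-normal affine toric variety along a nonzero monomial ideal. There are a finite group $G\subset\GL(n,\K)$ with an abelian subgroup of index two, and a generic parameter $\theta$, such that $U$ is isomorphic to an open subset of $Y_\theta$.
\end{theorem}

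The unit ideal is allowed. Thus every affine toric threefold, normal or not, is a Zariski open subset of the coherent component for a finite subgroup of $\GL(3,\K)$.

\medskip

Our second main result shows that for nonabelian groups $Y_\theta$ need not be toric even locally, and that this happens already for subgroups of $\SL(4,\K)$.

\begin{theorem}\label{thm:rational}
Let $n\geq4$, and assume that $\K$ has characteristic zero. Let $X$ be an affine variety of dimension $n-2$ over $\Q$ whose function field is purely transcendental over $\Q$. There are a finite group $G\subset\SL(n,\K)$, a generic parameter $\theta$, and an \'etale morphism from an open subset of $Y_\theta$ to $X_\K\times\A^2_\K$ whose image contains $X_\K\times\{0\}$.
\end{theorem}

Together these results show that the two smoothness theorems quoted above are sharp, even if smoothness is weakened considerably.

\begin{corollary}\label{cor:range}
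The variety $Y_\theta$ is normal for every finite $G\subset\GL(n,\C)$ and every generic $\theta$ if and only if $n\leq2$. For subgroups of $\SL(n,\C)$ this holds if and only if $n\leq3$. Both statements remain true with ``Cohen--Macaulay'' in place of ``normal''.
\end{corollary}

In both theorems the group and the parameter depend on the given variety. We have no control over the chamber that contains $\theta$, and we do not decide whether $\hilbg$ is normal for every finite subgroup of $\GL(3,\C)$.

When the quiver and its relations may be chosen freely, realization theorems of this type are due to Craw--Smith~\cite{CrawSmith} for projective toric varieties and to Hille~\cite{Hille}, among others, for projective varieties. Here both are dictated by $G$. Several of our tools are borrowed. Following Logvinenko~\cite{Logvinenko}, we regard families of representations as subsheaves of a function field. Our tilings extend the $G$-graphs of Nakamura~\cite{Nakamura} and the $G$-bricks of Jung~\cite{Jung}. Parameters built from terms of rapidly decreasing size appear in \cite{IIN,Jung}. The proof of Theorem~\ref{thm:rational} encodes arithmetic by incidences in the manner of von Staudt, as do the universality theorems of Mn\"ev~\cite{Mnev} and Vakil~\cite{Vakil}.

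The paper is arranged as follows. Section~\ref{sec:moduli} constructs $Y_\theta$ for any finite group. Section~\ref{sec:tilings} associates open subsets of $Y_\theta$ to symmetric tilings of $\Z^n$, and Section~\ref{sec:diagrams} builds such tilings from graphs in the plane. Section~\ref{sec:ladder} describes the graph that we need. Theorem~\ref{thm:toric} is proved in Section~\ref{sec:toric}, and Theorem~\ref{thm:rational} and Corollary~\ref{cor:range} in Section~\ref{sec:nontoric}.

\medskip

\noindent\textbf{Conventions} A variety is integral and separated. We write $S=\K[x_1,\dots,x_n]$, with fraction field $\K(x)$, and set $K=\K(x)^G$. The standard basis of $\Z^n$ is $\e_1,\dots,\e_n$, and $|u|=\sum_k u_k$. We write $u\leq u'$ if $u'-u\in\N^n$. For a lattice $M\subseteq\Z^n$, the field $\K(M)$ is generated by the $x^m$ with $m\in M$. Monomials may have negative exponents.

\section{The coherent component for an arbitrary finite group}\label{sec:moduli}

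This section recalls the moduli spaces and explains how we recognize open subsets of $Y_\theta$.

A \emph{$G$-constellation} is a $G$-equivariant $S$-module that is isomorphic to $\K G$ as a $G$-module. Equivalently, it is a representation of the McKay quiver of dimension vector $(\dim\rho)_\rho$ that satisfies the commutativity relations. Let $Z$ be the affine scheme of such module structures on $\K G$. The orbits of $H=\Aut_G(\K G)/\K^*$ on $Z$ are the isomorphism classes.

Let $\Theta$ be the space of additive $\Q$-valued functions on representations of $G$ that vanish on $\K G$. A constellation $E$ is \emph{$\theta$-stable} if $\theta(E')>0$ for every proper nonzero equivariant submodule $E'$. We call $\theta\in\Theta$ \emph{generic} if it is nonzero on every proper nonzero subrepresentation of $\K G$. Such parameters are generic in the sense of \cite{CMT1}. They are dense in $\Theta$, because the trivial representation occurs only once in $\K G$. For generic $\theta$, King~\cite{King} shows that $\mathcal M_\theta=Z\git_\theta H$ is the fine moduli space of $\theta$-stable constellations, so the stable locus of $Z$ is a principal $H$-bundle over it.

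Identify $\K G$ with the space of functions on $G$. For $v\in\A^n_\K$, let $\iota(v)\in Z$ be the module on which $f\in S$ acts as multiplication by $g\mapsto f(gv)$. Let $V$ be the reduced closure of $H\cdot\iota(\A^n_\K)$, and set $Y_\theta=V\git_\theta H$.

\begin{proposition}\label{prop:coherent}
The variety $V$ is the only irreducible component of $Z$ that contains the coordinate ring of a free orbit, and $Y_0\cong\A^n_\K/G$. For every $\theta$ the canonical projective morphism $Y_\theta\to Y_0$ is birational. For generic $\theta$, the variety $Y_\theta$ is the only irreducible component of $\mathcal M_\theta$ that contains a free orbit.
\end{proposition}

\begin{proof}
The constellations supported where $G$ acts freely form an open subset of $Z$. Each has length $r$, so it is the coordinate ring of one free orbit. This open subset therefore consists of the $H$-orbits of the $\iota(v)$ for which $v$ has trivial stabilizer. It is irreducible with closure $V$, which proves the first assertion.

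The map $\iota^*\colon\K[V]^H\to S$ is injective by the definition of $V$, and it lands in $S^G$ since $\iota(gv)\cong\iota(v)$. An element $f\in S^G$ acts on $\iota(v)$ by the scalar $f(v)$. Hence it acts by a scalar at every point of $V$, and this scalar is an invariant function that pulls back to $f$. Thus $\K[V]^H\cong S^G$.

Free orbits give simple modules, which are stable for all $\theta$. So $\iota$ induces a section of $Y_\theta\to Y_0$ over the locus of free orbits, with dense image, and the morphism is birational. The last assertion follows from the first by descent along the principal bundle.
\end{proof}

\begin{remark}
In \cite[Conjecture~4.6]{CMT1}, $V$ is described using an action of $(\K^*)^n$ on $Z$. This torus need not normalize a nonabelian $G$, and the morphism $\iota$ takes the place of its orbit map.
\end{remark}

\begin{definition}
Let $U$ be a variety with function field $K$. A \emph{family} on $U$ is a locally free $\owe_U$-submodule $\mathcal E$ of rank $r$ of the constant sheaf $\K(x)$ that is preserved by $S$ and $G$.
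\end{definition}

The generic fiber of a family is $\K(x)=K\otimes_{S^G}S$, the coordinate ring of the generic free orbit. In particular all of its fibers are constellations. For generic $\theta$, let $\mathcal R$ be the universal constellation on $Y_\theta$, normalized by $\mathcal R^G=\owe_{Y_\theta}$. We regard $\mathcal R$ as a family on $Y_\theta$ by sending the generator of $\mathcal R^G$ to $1\in\K(x)$.

\begin{lemma}\label{lem:open}
Let $\theta$ be generic, and let $\mathcal E$ be a family on $U$ with $\theta$-stable fibers. There is a morphism $\psi\colon U\to Y_\theta$ that is the identity on $K$, such that $\psi^*\mathcal R=\mathcal N\cdot\mathcal E$ for an invertible subsheaf $\mathcal N$ of $K$. If the rational map $\psi^{-1}$ is regular on an open set $Y^\circ\supseteq\psi(U)$, then $\psi$ is an isomorphism onto $Y^\circ$.
\end{lemma}

\begin{proof}
The classifying morphism of $\mathcal E$ sends the generic point to the generic free orbit. It therefore factors through $Y_\theta$ and is the identity on $K$. The sheaves $\psi^*\mathcal R$ and $\mathcal E$ agree up to a line bundle, and the only equivariant $S$-linear endomorphisms of $\K(x)$ are the elements of $K$. This gives $\mathcal N$. Finally, morphisms of varieties that are inverse to each other on function fields are inverse isomorphisms.
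\end{proof}

All of our groups have the following form. Let $F$ be a group of permutations of the coordinates, and let $M\subseteq\Z^n$ be an $F$-stable lattice of finite index. Write $A_M$ for the group of diagonal matrices that fix $x^m$ for all $m\in M$, and set $G=A_M\rtimes F$. Then $K=\K(M)^F$. A family is a sum $\bigoplus_{u\in\Z^n/M}x^u\Lambda(u)$, where the $\Lambda(u)\subset\K(M)$ are locally free of rank $|F|$ and satisfy
\begin{equation}\label{eqn:system}
\Lambda(u)\subseteq\Lambda(u+\e_k),\qquad \Lambda(gu+m)=x^{-m}g\Lambda(u)\quad(g\in F,\ m\in M).
\end{equation}
We write $\Lambda_Y(u)$ for the sheaves that define $\mathcal R$. For a $G$-module $E$, let $E_u$ be the subspace on which $A_M$ acts as it does on $x^u$. We call $(u,u+\e_k)$ an \emph{arrow}. In a constellation it acts by $x_k\colon E_u\to E_{u+\e_k}$.

\section{Open subsets from symmetric tilings}\label{sec:tilings}

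Until the end of Section~\ref{sec:toric}, the group $F$ is generated by the transposition $\sigma$ of the first two coordinates. For $f\in\K(x)$ we write $f_\pm=(f\pm\sigma f)/2$.

\begin{definition}\label{def:tiling}
A \emph{tiling} for $M$ is a finite collection of nonempty sets $\Gamma_i\subset\Z^n$, each $\sigma$-stable and connected by arrows, whose $M$-translates partition $\Z^n$. A \emph{contact} is a triple $(i,j,m)$ with $m\in M$ such that some arrow goes from $\Gamma_i$ to $\Gamma_j+m$. A \emph{node} is a pair $(i,\varepsilon)$ with $\varepsilon=\pm$. A \emph{frame} assigns to each node a nonzero $p_{i,\varepsilon}\in\K(M)$ with $\sigma p_{i,\varepsilon}=\varepsilon p_{i,\varepsilon}$.
\end{definition}

Here and below, connectedness ignores orientations. Each $\Gamma_i$ contains a $\sigma$-fixed point $u^i$, since $u_1-u_2$ must vanish somewhere on a path from a point to its mirror image.

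Given a frame, the elements $x^up_{i,\varepsilon}$ with $u\in\Gamma_i$ form a $K$-basis of $\K(x)$. The nonzero matrix entries of $x_1,\dots,x_n$ in this basis are the \emph{coefficients} of the framed tiling. A contact $(i,j,m)$ contributes the coefficient
\begin{equation}\label{eqn:coefficient}
(x^m)_{\varepsilon\varepsilon'}\,p_{i,\varepsilon}/p_{j,\varepsilon'}
\end{equation}
\emph{from} $(i,\varepsilon)$ \emph{to} $(j,\varepsilon')$ whenever this is nonzero, and every coefficient arises in this way.

\begin{proposition}\label{prop:chart}
Let $R\subset K$ be a subalgebra with fraction field $K$, and let $J\subseteq R$ be a nonzero ideal. Suppose that all coefficients of a framed tiling lie in $R$, and that its nodes are divided into nonempty parts $C_0,C_1$ so that:
\begin{enumerate}
\item[(i)] the coefficients with both ends in the same part generate the algebra $R$;
\item[(ii)] the coefficients from $C_0$ to $C_1$ generate the ideal $J$;
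\item[(iii)] each part is connected by coefficients equal to $1$ with both ends in that part.
\end{enumerate}
Then the blow-up $U$ of $\Spec R$ along $J$ is isomorphic to an open subset of $Y_\theta$ for some generic $\theta$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the sum of the sheaves $\owe_U\,x^up_{i,\varepsilon}$ for $(i,\varepsilon)\in C_0$ and $J\owe_U\,x^up_{i,\varepsilon}$ for $(i,\varepsilon)\in C_1$, where $u\in\Gamma_i$. By hypothesis this is a family on $U$.

We first find $\theta$. For a node $y=(i,\varepsilon)$ and a $G$-module $E$, let $d_y(E)$ be the dimension of the $\varepsilon$-eigenspace of $\sigma$ on $E_{u^i}$. Fix $y_0\in C_0$ and $y_1\in C_1$, and define elements of $\Theta$ by
\[
\theta_1(E)=\sum(\dim E_{u+\e_k}-\dim E_u),\qquad
\theta_2=\sum(d_{y'}-d_y),\qquad \theta_3=d_{y_1}-d_{y_0}.
\]
The first sum is over the arrows inside the tiles $\Gamma_i$. The second is over the coefficients in (iii), going from $y$ to $y'$.

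Let $E'$ be a proper nonzero submodule of a fiber of $\mathcal E$. Arrows inside tiles act invertibly on the fiber, so $\theta_1(E')\geq0$. If equality holds, then they act invertibly on $E'$. Since each $E'_{u^i}$ is $\sigma$-stable, $E'$ is then spanned by the basis vectors belonging to some set $W$ of nodes. If a coefficient from $y\in W$ to $y'$ gives a nonzero map on this fiber, then $y'\in W$. Hence $\theta_2(E')\geq0$, with equality only if $W$ is $C_0$ or $C_1$. By (ii), some coefficient from $C_0$ to $C_1$ generates $J\owe_U$ at the given point. So in the case of equality $W=C_1$ and $\theta_3(E')=1$.

There are only finitely many possibilities for the $G$-module $E'$. All fibers are therefore stable for $\theta_1+\delta\theta_2+\delta^2\theta_3$ when $\delta>0$ is small, and so for a nearby generic $\theta$.

Let $\psi\colon U\to Y_\theta$ be as in Lemma~\ref{lem:open}. The arrows inside tiles act invertibly on an open set $Y^\circ\supseteq\psi(U)$. There $\Lambda_Y(u)=\Lambda_Y(u^i)$ for $u\in\Gamma_i$. This sheaf is $\sigma$-stable, so it equals $\mathcal L_{i,+}p_{i,+}\oplus\mathcal L_{i,-}p_{i,-}$ for invertible subsheaves $\mathcal L_y$ of $K$. A coefficient $\phi$ from $y$ to $y'$ satisfies $\phi\mathcal L_y\subseteq\mathcal L_{y'}$.

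For the coefficients in (iii), these inclusions pull back to isomorphisms on $U$. After shrinking $Y^\circ$ around $\psi(U)$, we may thus assume that $\mathcal L_y=\mathcal L_{y_0}$ for $y\in C_0$ and $\mathcal L_y=\mathcal L_{y_1}$ for $y\in C_1$. By (i), the elements of $R$ are now regular on $Y^\circ$. By (ii), after shrinking again, $J\mathcal L_{y_0}=\mathcal L_{y_1}$. So $J\owe_{Y^\circ}$ is invertible, and $\psi^{-1}$ is regular on $Y^\circ$ by the universal property of the blow-up. Lemma~\ref{lem:open} completes the proof.
\end{proof}

\section{Tilings from plane diagrams}\label{sec:diagrams}

In this section $n=3$. We construct tilings whose contacts of small degree are prescribed by a graph.

Give $\R^2$ coordinates $(h,p)$, and call $p$ the height. Let $\mathcal W$ be the group generated by $\sigma(h,p)=(-h,p)$ and the translations by $a=(1,1)$ and $b=(-1,1)$. The reflections in $\mathcal W$ are those in the lines $h\in\Z$, which we call \emph{mirrors}.

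\begin{definition}
A \emph{diagram} is a $\mathcal W$-invariant directed graph, drawn in $\R^2$ without crossings, with finitely many orbits of vertices and edges. Its vertices lie on mirrors, and its edges are polygonal arcs that meet mirrors only at their ends. At least one edge must join two different mirrors.
\end{definition}

Choose a representative $v_i$ on the line $h=0$ for each orbit $i$ of vertices. An orbit $e$ of edges from $i$ to $j$ has two members that start at $v_i$. The one in the strip $0\leq h\leq1$ ends at $v_j+m_e$ for some $m_e\in\Z a+\Z b$, and the other ends at $v_j+\sigma m_e$.

\begin{lemma}\label{lem:realize}
For each diagram there is a finite set $\Omega\subset\Z a+\Z b$ with the following property. Given positive integers $B$ and $q_e$, one for each $e$, we can identify $a$ and $b=\sigma a$ with vectors in $\Z^3$, and choose $c=\sigma c\in\Z^3$, so that $M=\Z a\oplus\Z b\oplus\Z c$ has index a power of $2$ and admits a tiling $(\Gamma_i)$, indexed by the orbits of vertices, such that:
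\begin{enumerate}
\item[(i)] $(i,j,m_e+q_ec)$ is a contact for each $e$ from $i$ to $j$;
\item[(ii)] every contact is of the form $(i,j,m+qc)$ with $m\in\Omega$, and satisfies one of the following:
\begin{enumerate}
\item[(a)] $i=j$, $m=0$ and $q\geq0$;
\item[(b)] $m\in\{m_e,\sigma m_e\}$ and $q\geq q_e$ for some $e$ from $i$ to $j$;
\item[(c)] $q\geq B$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We begin in the plane. After redrawing, we may assume that for each $e$ the edge from $v_i$ in the strip $0\leq h\leq1$ passes through a point $w_e$ with dyadic coordinates, near which it runs vertically upwards. Let $L$ be a large power of $2$, and set $s=(0,1/L)$. Delete the open segments from $w_e$ to $w_e+(q_e+1)s$, together with their images under $\mathcal W$. What remains is a disjoint union of compact connected \emph{stars} $\Delta_i+m$ for $m\in\Z a+\Z b$, where $v_i\in\Delta_i=\sigma\Delta_i$. Set $D_i=\Delta_i+[0,1]s$.

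Away from small fixed neighborhoods of the points $\mathcal Ww_e$, the distance between different stars is bounded below independently of $L$. So for large $L$ we have:
\begin{enumerate}
\item[(P1)] Suppose that $w\in\Delta_i$ and $w+\kappa s\in\Delta_j+m$ lie on different stars, where $-1\leq\kappa\leq B+1$. Then $m\in\{m_e,\sigma m_e\}$ and $\kappa\geq q_e+1$ for some $e$ from $i$ to $j$. In particular the sets $D_i+m$ are pairwise disjoint.
\end{enumerate}
Since some edge joins two mirrors, every vertical line meets a star. It therefore meets $\bigcup(D_i+m)$ in a set that contains a closed interval of length $1/L$ and has period $2$. This gives:
\begin{enumerate}
\item[(P2)] For every $w\in\R^2$, any $2L$ consecutive integers include a $q$ with $w+qs\in\bigcup(D_i+m)$.
\end{enumerate}

Now fix $L$, and let $T$ be a much larger power of $2$. For $u\in\Z^3$ put $\pos(u)=(u_1-u_2,u_1+u_2)/T$. Set
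\[
a=T(\e_1-\e_3),\quad b=T(\e_2-\e_3),\quad c=2\e_3-\tfrac{T}{2L}(\e_1+\e_2-2\e_3).
\]
Then $M$ has index $2T^2$. The map $\pos$ sends $a,b,c$ to $(1,1),(-1,1),-s$, and we have $|a|=|b|=0$ and $|c|=2$. The triangles with vertices $\{\pos(u+\e_k)\}_k$ or $\{\pos(u-\e_k)\}_k$ form a $\sigma$-invariant triangulation of the plane, and they have diameter $2/T$.

A \emph{piece} is a pair $(i,m+qc)$ with $m\in\Z a+\Z b$ and $q\in\Z$. Its \emph{layer} is $q$, and its \emph{region} is $D_i+m-qs$. Its \emph{base} is the set of $u$ with $|u|=2q$ for which $\pos(u)$ is a vertex of a triangle that meets the region. Given $u\in\Z^3$, consider the pieces that have a base point $\leq u$. We say that those of largest layer \emph{own} $u$. By (P2), the layer $q$ of an owner satisfies $0\leq|u|-2q<4L$. Its region therefore lies within $8L/T$ of $\pos(u)$.

The regions are translates of finitely many compact sets under a discrete lattice that does not depend on $T$. We may therefore take $T$ so large that two regions at distance at most $18L/T$ must meet. We may also assume that each $w_e+s$ lies in $\pos(\Z^3)$, and in every region within $8L/T$ of it. Regions of the same layer are disjoint, so each $u$ now has exactly one owner.

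Let $\Gamma_i$ be the set owned by $(i,0)$. The construction commutes with $M$ and $\sigma$, so $\Gamma_i$ is $\sigma$-stable and the translates of these sets partition $\Z^3$. If $u_0\leq u\in\Gamma_i$ with $u_0$ in the base of $(i,0)$, then every point between $u_0$ and $u$ lies in $\Gamma_i$. Since $D_i$ is connected, the base is connected by steps $\e_k-\e_l$. The two ends of such a step have arrows to a common point $u$ with $|u|=1$, and this point lies in $\Gamma_i$. Thus $\Gamma_i$ is connected, and we have a tiling.

To prove (ii), let $u\in\Gamma_i$, and let $(j,m+qc)$ own $u+\e_k$. Then $0\leq q\leq2L$, and the two regions meet. So there are $w\in\Delta_i$ and $\kappa\in[q-1,q+1]$ with $w+\kappa s\in\Delta_j+m$. As $\kappa s$ has length at most $3$, the vector $m$ is bounded in terms of the diagram alone. This defines $\Omega$. If $q<B$, then either the two stars coincide, which gives (a), or (P1) gives (b).

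To prove (i), take $u$ with $|u|=0$ and $\pos(u)=w_e+s$. Then $u$ is a base point of $(i,0)$, and $u+2q_e\e_3$ is a base point of $(j,m_e+q_ec)$. The owner of $u+(2q_e-1)\e_3$ has layer $q$ with $0\leq q<q_e$, and its region contains $w_e+s$. Hence some star meets $w_e+[q,q+1]s$. For $q>0$ this segment has been deleted. So $q=0$, and the owner is $(i,0)$.
\end{proof}

\section{The ladder}\label{sec:ladder}

We now choose a diagram and a frame that produce prescribed coefficients. Each tile carries two nodes, so one chain of tiles carries two separate chains of nodes. We use these as the rails of a ladder whose rungs are the required coefficients.

Let $\lambda,\gamma,\chi_1,\dots,\chi_{n-2}$ be independent variables, and set
\[
A=\K[\lambda^{\pm1},(1-\lambda)^{-1},\gamma^{\pm1},\chi_1^{\pm1},\dots,\chi_{n-2}^{\pm1}].
\]

\begin{proposition}\label{prop:ladder}
Let $R_1\subseteq A$ be a subalgebra that contains $\gamma$ and the $\chi_k$, with $R_1[\gamma^{-1}]=A$. Let $\Phi\subset R_1$ be a finite set of monomials in $\lambda$, $1-\lambda$ and $\gamma$. There are a lattice $M_1\subseteq\Z^n$ of index a power of $2$ with basis $a$, $b=\sigma a$, $c=\sigma c$, $\e_4,\dots,\e_n$, an identification of the fraction field of $A$ with $\K(M_1)^\sigma$, and a framed tiling for $M_1$, such that:
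\begin{enumerate}
\item[(i)] every coefficient lies in $R_1$;
\item[(ii)] the elements of $\Phi$ and the $\chi_k$ are coefficients, and the coefficients equal to $1$ connect all the nodes;
\item[(iii)] $\gamma=x^c$ and $\chi_k=x_{k+2}$ for $k\geq2$, while $\lambda$ and $\chi_1$ are homogeneous rational functions of $x^a,x^b$ of degrees $0$ and $1$. Each $p_{i,\varepsilon}$ is a power of $\gamma$ times a homogeneous rational function of $x^a,x^b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\alpha=x^a$ and $\beta=x^b$. For now these are variables exchanged by $\sigma$. Put $\omega=\alpha_-/\alpha_+$ and $\lambda=\omega^2$, so that $1-\lambda=\alpha\beta/\alpha_+^2$.

Place vertices $0,1,\dots,2l$ at increasing heights in $(0,1)$, each on the left mirror $h=0$ or the right mirror $h=1$, and give vertex $k$ a sign $\varepsilon_k$. Vertex $0$ is on the left and has sign $+$. We represent the orbit of a right vertex by its translate by $-a$. An edge between these vertices then has $m_e=0$, $a$ or $-b$ according as it returns to the same mirror, goes right, or goes left. The \emph{weight} of an edge $e$ from $i$ to $j$ is $(x^{m_e})_{-\varepsilon_i\varepsilon_j}$.

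Join $k-1$ and $k$ by an edge in each direction, with weights $\ell_{k-1,k}$ and $\ell_{k,k-1}$, and let $n_k$ be the product of these weights. We use three kinds of step from $k-1$ to $k$:
\[
\begin{array}{c|c|c|c|c}
\text{kind}&\text{mirrors}&\text{signs}&\text{weights}&n_k\\ \hline
0&\text{same}&\text{opposite}&1,\ 1&1\\
+&\text{different}&\text{opposite}&\alpha_+,\ \alpha_+/(\alpha\beta)&1/(1-\lambda)\\
-&\text{different}&\text{equal}&\alpha_-,\ \alpha_-/(\alpha\beta)&\lambda/(1-\lambda)
\end{array}
\]
In the last two rows the first weight belongs to the edge going right. Any sequence of kinds can be realized.

Define $\pi_0=1$, $\pi_0'=\omega$, and
\[
\pi'_k=\ell_{k-1,k}\,\pi_{k-1},\qquad \pi_k=\pi'_{k-1}/\ell_{k,k-1}.
\]
By induction $\sigma\pi_k=\varepsilon_k\pi_k$ and $\sigma\pi_k'=-\varepsilon_k\pi_k'$. Both are monomials in $\alpha_+,\alpha_-,\alpha\beta$, of degree $0$ in $\alpha,\beta$ at left vertices and of degree $1$ at right vertices. The \emph{value} of an edge from $i$ to $j$ is its weight times $\pi_i/\pi'_j$. All edges drawn so far have value $1$.

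Put $\mu_k=\omega\pi_k/\pi_k'$. Then $\mu_0=1$ and $\mu_{k+2}=\mu_kn_{k+1}/n_{k+2}$. The pairs of steps $(-,+)$, $(+,-)$, $(0,+)$ and $(+,0)$ therefore multiply $\mu_k$ by $\lambda$, $\lambda^{-1}$, $1-\lambda$ and $(1-\lambda)^{-1}$ respectively. If vertex $k$ is followed by $(-,+)$, then $k$ and $k+2$ lie on the same mirror and have opposite signs, and $\pi'_{k+2}=\pi'_k/\omega$. An additional edge from $k$ to $k+2$, which we call a \emph{rung}, then has value $\mu_k$.

Write each $\phi\in\Phi\cup\{1\}$ as $\mu_\phi\gamma^{k_\phi}$, with $\mu_\phi$ a monomial in $\lambda$ and $1-\lambda$. Choose the steps so that each $\phi$ has its own even vertex $k$ with $\mu_k=\mu_\phi$, followed by $(-,+)$, and add a rung there. Arrange also that vertex $2l$ is on the left. Finally add an edge from $2l$ to the translate of vertex $0$ by $a$.

The value of this last edge is $\sigma$-invariant of degree $1$, so it is $\alpha_+$ times a monomial in $\lambda$ and $1-\lambda$. We identify it with $\chi_1$. With $\gamma$ and the other $\chi_k$ as in (iii), this identifies $A$ with the ring of $\sigma$-invariants in $\K[M_1][\alpha_+^{-1},\alpha_-^{-1}]$.

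Draw every edge in the strip $0\leq h\leq1$ between the heights of its ends, keeping the rungs close to the mirrors, so that no edges cross. The stabilizer of the strip in $\mathcal W$ is generated by $(h,p)\mapsto(1-h,p+1)$, and it moves our drawing through consecutive ranges of heights. The $\mathcal W$-orbit of the drawing is therefore a diagram.

Let $B_0$ be large. Apply Lemma~\ref{lem:realize} with $B=2B_0$, with $q_e=B_0+k_\phi$ on the rung for $\phi$, and with $q_e=B_0$ on all other edges. Adjoin $\e_4,\dots,\e_n$ to the resulting lattice to obtain $M_1$. The same tiles form a tiling for $M_1$, and the new contacts contribute only the coefficients $x_4,\dots,x_n$. Define the frame by
\[
p_{k,\varepsilon_k}=\pi_k,\qquad p_{k,-\varepsilon_k}=\gamma^{B_0}\pi'_k .
\]
Then (iii) holds. For an edge $e$ from $i$ to $j$, the contact $(i,j,m_e+q_ec)$ gives a coefficient from $(i,\varepsilon_i)$ to $(j,-\varepsilon_j)$. By \eqref{eqn:coefficient} it is $\gamma^{q_e-B_0}$ times the value of $e$. These coefficients are $1$, the elements of $\Phi$, and $\chi_1$. The steps connect the nodes into two rails, one containing $(k,\varepsilon_k)$ and the other $(k,-\varepsilon_k)$ for all even $k$. The rung for $\phi=1$ joins the two rails. This proves (ii).

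It remains to check (i) for the three types of contact in Lemma~\ref{lem:realize}(ii). Type (a) gives the coefficients $\gamma^q$ with $q\geq0$. For type (b), the coefficient from $(i,\varepsilon_i)$ to $(j,-\varepsilon_j)$ is $\pm\gamma^{q-q_e}$ times one that was just computed. Every other coefficient of type (b) or (c) has the form $\gamma^{q'}f$, where $q'\geq B_0-\max_\phi|k_\phi|$ and $f$ lies in a finite subset of $A$ determined by $\Omega$ and the $\pi_k,\pi_k'$. That subset does not depend on $B_0$. Since $A=R_1[\gamma^{-1}]$, these coefficients lie in $R_1$ when $B_0$ is large.
\end{proof}

\section{Toric varieties in the coherent component}\label{sec:toric}

The rungs of the ladder involve only $\lambda$ and $\gamma$. To reach the remaining variables we enlarge the group by a cyclic group of order $N$.

Let $R$ be the coordinate ring of an affine toric variety of dimension $n\geq3$. Thus $R$ is generated by finitely many monomials whose exponents generate a lattice of rank $n$. Let $J\subseteq R$ be a nonzero monomial ideal.

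Choose a monomial $f\neq1$ in $R$ that is divisible in $R$ by all the generators. Complete the primitive monomial of which $f$ is a power to a basis of the lattice, and multiply one of the other basis elements by a high power of $f$. This gives a primitive monomial $\lambda\in fR$. Hence there is a basis $\lambda,\xi_1,\dots,\xi_{n-2},\eta$ of the group of monomials such that $\lambda\in R$ and $R[\lambda^{-1}]$ is the full Laurent polynomial ring. In particular, any monomial lies in $J$ after multiplication by a high power of $\lambda$.

Adjoin $t=\eta^{1/N}$, and grade $\K(\lambda,\xi,t)$ by the exponent of $t$ modulo $N$. Suppose that we are given a monomial $f_\nu$ of each degree $\nu$ and a partition $\Z/N=C_0\sqcup C_1$. The \emph{entry} of a homogeneous element $\phi$ from $\nu$ to $\nu'=\nu+\deg\phi$ is $\phi f_\nu/f_{\nu'}$. We call $\phi$ \emph{admissible} if all of its entries lie in $R$, and those from $C_0$ to $C_1$ lie in $J$.

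\begin{lemma}\label{lem:cyclic}
We can choose a power $N$ of $3$, the monomials $f_\nu$, nonempty parts $C_0,C_1$, a finite set $\Phi$ of admissible monomials in $\lambda,t$, and admissible elements $\chi_k\in\xi_k\lambda^\Z t^\Z$, so that the entries of the elements of $\Phi\cup\{\chi_1,\dots,\chi_{n-2}\}$ satisfy conditions (i)--(iii) of Proposition~\ref{prop:chart}.
\end{lemma}

\begin{proof}
Fix monomial generators for the algebra $R$ and for the ideal $J$. Let $Q=[-d,d]^{n-2}\cap\Z^{n-2}$, where $d\geq1$ is chosen so that $Q$ contains the $\xi$-exponent $z(g)$ of every generator $g$.

For each triple $(\epsilon,z,k)\in\{0,1\}\times Q\times\{1,\dots,n-2\}$, choose a different power $s$ of $3$ with $s>3n$. We call $s$ a \emph{source} with \emph{label} $z-\e_k$, and we call $s+3k-2$ the \emph{matching sink}, with label $z$. Let $N$ be three times the largest source, and identify $\Z/N$ with $\{0,\dots,N-1\}$. We call $0$ and $1$ \emph{hubs}, and call all remaining elements \emph{plain}. Hubs and plain elements have label $0$. Let $C_1$ consist of the sources and sinks with $\epsilon=1$.

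Set $w(\nu)=-3,-2,0,2$ according as $\nu$ is a hub, a source, plain or a sink. For a large integer $D$, put
\[
f_\nu=t^\nu\,\xi^{\operatorname{label}(\nu)}\lambda^{Dw(\nu)},\qquad \chi_k=t^{3k-2}\xi_k\lambda^{4D}.
\]
Thus $\chi_k=f_{s+3k-2}/f_s$ for every matching pair with third index $k$. Let $\Phi$ consist of the following monomials, none of which involves $\xi$:
\begin{enumerate}
\item[(a)] $f_{\nu'}/f_\nu$, where $\nu$ is a source or the hub $0$, and $\nu'$ is a sink in the same part with the same label;
\item[(b)] for each generator $g$, a monomial $gf_{\nu'}/f_\nu$, where $\nu\in C_0$ is a source with label $0$ and $\nu'$ is a sink with label $-z(g)$; we take $\nu'\in C_0$ for generators of $R$ and $\nu'\in C_1$ for generators of $J$;
\item[(c)] $t^j\lambda^{3D}$, where $2\leq j<N$, $j\not\equiv1\pmod3$, and $j+1$ is not a sink.
\end{enumerate}

We check admissibility. Call $w(\mu')-w(\mu)$ the \emph{rise} of the pair $(\mu,\mu')$. The rise is $5$ from a hub to a sink, $4$ from a source to a sink, $3$ from a hub to a plain element, and at most $2$ otherwise. Each of our monomials $\phi$ is $\lambda^{\rho D}$ times a monomial independent of $D$, where $\rho\in\{3,4,5\}$. Its entry on a pair of rise less than $\rho$ lies in $J$ when $D$ is large. So we need only examine the pairs of rise at least $\rho$ whose difference is $\deg\phi$ modulo $N$. Note that sources are $0$ and sinks are $1$ modulo $3$.

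If $\rho=5$, then $\deg\phi\equiv1\pmod3$. The pair must start at the hub $0$, and the entry is $1$.

If $\rho=4$, then $\phi$ is defined by a source $s$ and a sink $s'+3k-2$. Sums of two sources are less than $N$, and a sum of two powers of $3$ determines its summands. Reduction modulo the smallest source shows that any sink involved has the same index $k$. A pair of rise $5$ would start at $0$ and give $s'=s+s''$ for a source $s''$, which is impossible. A second pair $(\tilde s,\tilde s'+3k-2)$ of rise $4$ gives $s'+\tilde s=s+\tilde s'$, so both pairs are matching pairs. The two entries are then equal, lie in $R$, and have both ends in one part. On the defining pair itself the entry is $1$ or $g$, as required.

If $\rho=3$, the conditions on $j$ exclude all pairs of rise $4$ or $5$. A pair of rise $3$ is $(0,j)$, or $(1,j+1)$ with $j+1<N$, and its entry is $1$.

Thus all of our monomials are admissible, and (b) gives conditions (i) and (ii). For (iii), let $Q'=Q\smallsetminus\{(d,\dots,d)\}$. In each part, every $z\in Q'$ labels both a source and a sink, so (a) connects all sources and sinks of that part with label $z$. The $\chi_k$ connect these classes to each other, because $Q'$ is connected by unit steps. Every other source or sink matches one whose label is in $Q'$.

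The hub $0$ is attached to the sinks in $C_0$ by (a). If $\nu$ is plain, then $j=\nu$ occurs in (c) when $\nu\equiv2\pmod 3$, and $j=\nu-1$ occurs otherwise. So $\nu$ is attached to a hub. Finally, the plain element $3$ is attached to both hubs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Take the data of Lemma~\ref{lem:cyclic}. Set $\gamma=t(\lambda(1-\lambda))^{D'}$, with $D'$ so large that every entry of $\gamma$ lies in $\lambda(1-\lambda)J$. The ring $A$ of Section~\ref{sec:ladder} is then
\[
A=\K[\lambda^{\pm1},(1-\lambda)^{-1},t^{\pm1},\xi_1^{\pm1},\dots,\xi_{n-2}^{\pm1}],
\]
and $\Phi$ consists of monomials in $\lambda$, $1-\lambda$ and $\gamma$.

Let $R_1$ be the span of the admissible elements of $A$. The entries of a product are products of entries, so $R_1$ is a subalgebra. The entries of a homogeneous $\phi\in A$ lie in $R[1/(\lambda(1-\lambda))]$, so $\gamma^q\phi$ is admissible for large $q$. Hence $R_1[\gamma^{-1}]=A$. Proposition~\ref{prop:ladder} now gives a lattice $M_1$ and a framed tiling $(\Gamma_i,p_{i,\varepsilon})$.

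Define $\deg\colon M_1\to\Z/N$ by sending $a,b,c$ to $1$ and $\e_{k+2}$ to $\deg\chi_k$ for $k\geq2$. This gives a $\sigma$-invariant grading of $\K(M_1)$. Since $\deg\chi_1=\deg\gamma=1$, Proposition~\ref{prop:ladder}(iii) shows that it extends the grading of $\K(\lambda,\xi,t)$, and that the $p_{i,\varepsilon}$ and all coefficients are homogeneous. Let $M$ be the kernel of $\deg$, and let $G=A_M\rtimes\langle\sigma\rangle$. The order of $G$ is divisible only by the primes $2$ and $3$. The field $K=\K(M)^\sigma$ is the degree-zero part of $\K(\lambda,\xi,t)$, which is the fraction field of $R$.

The sets $\Gamma_i+\nu c$ for $0\leq\nu<N$ form a tiling for $M$. We frame it by the degree-zero elements
\[
\gamma^{-\nu}\,p_{i,\varepsilon}\,f_{\nu-\deg p_{i,\varepsilon}}.
\]
The resulting basis of $\K(x)$ consists of the elements $x^up_{i,\varepsilon}f_\mu$ with $u\in\Gamma_i$ and $\mu\in\Z/N$. So the new nodes correspond to pairs $(y,\mu)$, where $y$ is an old node. An old coefficient $\phi$ from $y$ to $y'$ gives the new coefficients $\phi f_\mu/f_{\mu+\deg\phi}$ from $(y,\mu)$ to $(y',\mu+\deg\phi)$. In other words, the new coefficients are the entries of the old ones.

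Divide the new nodes into two parts according to whether $\mu$ lies in $C_0$ or $C_1$. The old coefficients are admissible and include $\Phi$ and the $\chi_k$. Those equal to $1$ connect all new nodes with a given $\mu$. By Lemma~\ref{lem:cyclic}, the hypotheses of Proposition~\ref{prop:chart} hold, and the theorem follows.
\end{proof}

\section{Nontoric singularities for subgroups of $\SL(n,\K)$}\label{sec:nontoric}

In this section $\K$ has characteristic zero and $n\geq4$. We deduce Theorem~\ref{thm:rational} from the following result.

\begin{theorem}\label{thm:blowup}
Let $h_1,\dots,h_l\in\Z[y_1,\dots,y_{n-1}]$. There are an \'etale neighborhood $W\to\A^n_\K$ of the origin, a finite group $G\subset\SL(n,\K)$ and a generic $\theta$, such that the blow-up $U$ of $W$ along $(h_1,\dots,h_l,y_n)$ is isomorphic to an open subset of $Y_\theta$.
\end{theorem}

Let $F$ be the alternating group on the $n$ coordinates, and let $q=|F|$. Let $L_0=\{u\in\Z^n:|u|=0\}$ and $\mathbf 1=(1,\dots,1)$. For an integer $T$ to be chosen later, put $M=TL_0\oplus\Z\mathbf1$ and $t=x_1\cdots x_n$. Then $G=A_M\rtimes F$ lies in $\SL(n,\K)$.

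Let $R\subset R'$ be the localizations of $\K[TL_0]^F\subset\K[TL_0]$ at a nonzero invariant, chosen so that $F$ acts freely on $\Spec R'$. Up to isomorphism these rings do not depend on $T$. The fraction field of $R[t]$ is $K$. Fix $m\in L_0$ with trivial stabilizer in $F$, and put $z=x^{Tm}$.

\begin{lemma}\label{lem:staudt}
After localizing further, there are a basis $v_0,\dots,v_{q-1}$ of $R'$ over $R$, an \'etale map $(y_1,\dots,y_{n-1})\colon\Spec R\to\A^{n-1}_\K$ whose image contains the origin, and direct summands $P_1,\dots,P_s$ of $R'$, such that:
\begin{enumerate}
\item[(i)] each $P_k$ is either $Rz^i$ for some $i$, or the sum or intersection of two earlier terms whose sum is a direct summand;
\item[(ii)] $Rv_0$ and all the $R(v_0-h_jv_1)$ are among the $P_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $1,z,\dots,z^{q-1}$ is a basis. Write $z^q=\sum_{i<q}a_iz^i$. Up to sign, the $a_i$ are the elementary symmetric functions of the conjugates of $z$. They are nonzero, so we may assume that they are units, and $a_0=\pm1$. Put $v_i=a_iz^i$. Then
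\[
z^q=\sum_iv_i,\qquad z^{q+1}=a_{q-1}\Big(v_0+\sum_{i\geq1}(1+b_i)v_i\Big),\quad\text{where } b_i=\frac{a_{i-1}}{a_ia_{q-1}}.
\]
Since $\prod b_i=\pm a_{q-1}^{-q}$, every $a_i$ is algebraic over $\K(b_1,\dots,b_{q-1})$, and hence so is every conjugate of $z$. The orbit of $m$ spans $L_0\otimes\Q$, so $n-1$ of the $b_i$ are algebraically independent. They define a generically \'etale map to $\A^{n-1}_\K$, and the image of its \'etale locus contains an integer point. Subtracting this point and localizing gives $y_1,\dots,y_{n-1}\in\Z[b_1,\dots,b_{q-1}]$.

Call a summand \emph{constructible} if it occurs in a sequence as in (i), and write $P_{ij}(f)=R(v_i-fv_j)$. Each $Rv_i$ is constructible. Adding all $Rv_k$ with $k\neq i,j$ to $Rz^q$ and intersecting with $Rv_i+Rv_j$ constructs $P_{ij}(-1)$. In the same way $Rz^{q+1}$ gives $P_{0j}(-1-b_j)$. For distinct $i,j,k$ we have the classical formulas (compare \cite{vonNeumann})
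\begin{align*}
P_{ik}(fg)&=(P_{ij}(f)+P_{jk}(g))\cap(Rv_i+Rv_k),\\
R(v_i-fv_j-gv_k)&=(P_{ij}(f)+Rv_k)\cap(P_{ik}(g)+Rv_j),\\
P_{ij}(f+g)&=(R(v_i-fv_j-gv_k)+P_{jk}(1))\cap(Rv_i+Rv_j).
\end{align*}
Each sum displayed is a direct summand, and in each intersection the two terms span $Rv_i+Rv_j+Rv_k$. The first formula shows that the $P_{ij}(1)$ are constructible, and then that the constructibility of $P_{ij}(f)$ does not depend on $i$ and $j$. The elements $f$ for which it holds therefore form a subring of $R$ that contains the $b_i$. This subring contains the $h_j$.
\end{proof}

Let $W=\Spec R[t]$, mapping to $\A^n_\K$ with $y_n=t$, and let $U$ be its blow-up along $J=(h_1,\dots,h_l,t)$. Define subsheaves of $\K(M)$ on $U$ by
\begin{equation}\label{eqn:lattices}
\Lambda_0=\owe_UR',\qquad \Lambda_k=\owe_UP_k+t\Lambda_0\quad(1\leq k\leq s).
\end{equation}
Let $\Lambda_{s+1}$ be the sum of the $\Lambda_k$ that correspond to the summands in Lemma~\ref{lem:staudt}(ii), so that
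\begin{equation}\label{eqn:last}
\Lambda_{s+1}=\owe_Uv_0\oplus J\owe_Uv_1\oplus\textstyle\bigoplus_{i\geq2}t\owe_Uv_i .
\end{equation}
All of these sheaves are locally free of rank $q$. If $P_k=P_i+P_j$, then $\Lambda_k=\Lambda_i+\Lambda_j$. If $P_k=P_i\cap P_j$, then a local basis of $R'$ adapted to both $P_i$ and $P_j$ shows that $\Lambda_k=\Lambda_i\cap\Lambda_j$, and that $\Lambda_k\to\Lambda_i\oplus\Lambda_j$ is injective on fibers. We call the indices used to define $P_k$, or $\Lambda_{s+1}$, the \emph{parents} of $k$, or of $s+1$.

Given a family, call an arrow $(u,u')$ \emph{tight} if $\Lambda(u)=\Lambda(u')$.

\begin{lemma}\label{lem:wires}
For a suitable $T$ there are a family $(\Lambda(u))$ on $U$ and sets $\Gamma_1,\dots,\Gamma_{s+1}\subset\Z^n$, each connected by arrows, such that:
\begin{enumerate}
\item[(i)] $\Lambda(u)=\Lambda_0$ if $2\leq|u|\leq n-1$, and $\Lambda(u)=\sum_i\Lambda(u-\e_i)$ if $|u|=1$;
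\item[(ii)] $\Lambda(u)=\Lambda_k$ on $\Gamma_k$, and $\Lambda(u)=t\Lambda_0$ if $|u|=0$ and the $(TL_0\rtimes F)$-orbit of $u$ meets no $\Gamma_k$;
\item[(iii)] $-iTm\in\Gamma_k$ if $P_k$ is the initial term $Rz^i$;
\item[(iv)] if $j$ is a parent of $k$, then an arrow between $\Gamma_j$ and $\Gamma_k$ realizes the inclusion between $\Lambda_j$ and $\Lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $L_0\rtimes F$ acts on $L_0\otimes\R$, which has dimension at least three. The action is free outside codimension two, since $F$ contains no reflections. Choose a general rational point for each $k$. Join it by an arc to the point of each parent, or to $-im$ if $P_k$ is the initial term $Rz^i$. By general position, we may assume that the interiors of these arcs lie in the free locus and embed disjointly in its quotient, away from the images of their ends.

Arrange that each arc to a parent contains a short segment with rational ends that is parallel to a root $\e_i-\e_j$, and cut the arc at the midpoint of this segment. Approximate the rest of each arc closely by a polygonal path with rational corners and sides parallel to roots. We obtain compact connected sets $D_k$, one for each $k$.

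Attach the sheaf $x^{-Tm'}g\Lambda_k$ to the translate $gD_k+m'$. Different translates meet in only two situations. The first is at a translate of a cut point, where exactly two of them form a straight segment and one of the two sheaves contains the other. The second is near a point $m''\in L_0$, where all the sheaves involved equal $x^{-Tm''}(\owe_U+t\Lambda_0)$.

Take $T$ large and divisible. Let $\Delta_k$ be $L_0\cap TD_k$, with each cut point removed from the side that carries the smaller sheaf. Call two points of $L_0$ adjacent if they differ by a root, so that each $\Delta_k$ is connected. For $u\in L_0$, let $\Lambda(u)$ be the attached sheaf if $u$ lies in a translate of some $\Delta_k$, and let $\Lambda(u)=t\Lambda_0$ otherwise. For large $T$, two adjacent points of these translates carry different sheaves only at a cut. In that case no third point of a translate is adjacent to both.

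Define $\Lambda(u)$ for $1\leq|u|\leq n-1$ by (i), and extend by $\Lambda(u+\mathbf1)=t^{-1}\Lambda(u)$. For $|u|=1$ the points $u-\e_i$ are pairwise adjacent, so $\Lambda(u)$ is the largest of the sheaves $\Lambda(u-\e_i)$ and is locally free. Since $t\Lambda_0\subseteq\Lambda(u)\subseteq\Lambda_0$ for $0\leq|u|\leq n-1$, the conditions \eqref{eqn:system} hold.

Two adjacent points have arrows to a common point $u$ with $|u|=1$. If both lie in $\Delta_k$, then $\Lambda(u)=\Lambda_k$. At a cut, $\Lambda(u)$ is the larger of the two sheaves. So we may take $\Gamma_k$ to be $\Delta_k$ together with the heads $u$ of arrows from $\Delta_k$ for which $\Lambda(u)=\Lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $E$ be a fiber of the family in Lemma~\ref{lem:wires} at a closed point, and let $E'\subset E$ be a proper nonzero submodule. Let $\theta_0(E')$ be the sum of $\dim E'_{u'}-\dim E'_u$ over the tight arrows $(u,u')$ modulo $M$. Then $\theta_0(E')\geq0$. Suppose that equality holds, so that $E'$ is also preserved by the inverses of the tight arrows.

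Put $u_0=\e_1+\e_2$ and $V_0=E_{u_0}\cong R'\otimes_R\K$. Since $n\geq4$, the set $\{2\leq|u|\leq n-1\}$ is connected by tight arrows. Following them from $u_0$ to its translates shows that $E'\cap V_0$ is stable under $\K[TL_0]$ and under $F$. But $V_0$ is the coordinate ring of a free $F$-orbit. So $E'\cap V_0$ is $0$ or $V_0$.

Now list further subspaces $V_1,V_2,\dots$ of $E$ in the following order: first $E^G$, then $E_0$, then one $E_u$ with $u\in\Gamma_k$ for each $k=1,\dots,s+1$ in turn. After these come all $E_u$ with $2\leq|u|\leq n-1$, then those with $|u|=0$, and then those with $|u|=1$. Using maps built from inclusions, $G$, the arrows and the inverses of the tight arrows, each $V_j$ either
\begin{enumerate}
\item[($+$)] is the sum of images of earlier terms, or
\item[($-$)] embeds in a direct sum of earlier terms.
\end{enumerate}
Indeed, $E^G$ embeds in $V_0$ as the span of $1$. The space $E_0$ has type $+$ because $\Lambda(0)=\owe_U+t\Lambda_0$ and $\Lambda(-\e_1)=t\Lambda_0$. By Lemma~\ref{lem:wires}, the term for $\Gamma_k$ has type $-$ if $P_k$ is an intersection, and all other terms have type $+$. Write $\varepsilon_j$ for these types, which do not depend on the fiber.

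Define $\theta_j\in\Theta$ for $j\geq1$ by
\[
\theta_j(E')=\varepsilon_j\left(\frac{\dim(E'\cap V_j)}{\dim V_j}-\frac{\dim(E'\cap V_0)}{\dim V_0}\right).
\]
If $E'\cap V_0=0$, then the first $V_j$ that meets $E'$ nontrivially cannot have type $-$. If $V_0\subseteq E'$, then the first $V_j$ that is not contained in $E'$ cannot have type $+$. In both cases the first nonzero $\theta_j(E')$ is positive. Hence all fibers are stable for $\sum_{j\geq0}\delta^j\theta_j$ when $\delta>0$ is small, and so for a nearby generic $\theta$.

Let $\psi\colon U\to Y_\theta$ be as in Lemma~\ref{lem:open}. Let $Y^\circ\supseteq\psi(U)$ be the open set on which the tight arrows act invertibly and the maps in ($+$) and ($-$) remain surjective and injective. On $Y^\circ$ the sheaf $\Lambda_Y(u)$ is constant for $2\leq|u|\leq n-1$, so it is stable under $\K[TL_0]$. It also contains $1$. A rational function that preserves a nonzero locally free sheaf is regular, so $\K[TL_0]^F$ consists of regular functions on $Y^\circ$. The invariant $t$ is regular as well. After shrinking $Y^\circ$ around $\psi(U)$, we obtain a morphism $Y^\circ\to W$ and the equality $\Lambda_Y(u_0)=\owe_{Y^\circ}R'$.

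On $Y^\circ$, condition ($+$) says that a sheaf is the sum of the relevant earlier ones. Condition ($-$) says that it is a subbundle of their direct sum, and hence equals their intersection. By induction, $\Lambda_Y(u)$ is given on each $\Gamma_k$ by \eqref{eqn:lattices} or \eqref{eqn:last}, with $\owe_{Y^\circ}$ in place of $\owe_U$. Since \eqref{eqn:last} is then locally free, $J\owe_{Y^\circ}$ is invertible. So $\psi^{-1}$ is regular on $Y^\circ$, and Lemma~\ref{lem:open} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Write $\Q(X)=\Q(z_1,\dots,z_{n-2})$, and choose a nonzero $f\in\Q[X]$ such that all $fz_i$ lie in $\Q[X]$. Let $\tau$ be the coordinate on $\A^1$. The functions $\tau fz_1,\dots,\tau fz_{n-2},\tau f$ define a birational morphism $X\times\A^1\to\A^{n-1}$ that sends $X\times\{0\}$ to the origin.

Write generators of $\Q[X][\tau]$ as $h_2/h_1,\dots,h_l/h_1$ with $h_j\in\Z[y_1,\dots,y_{n-1}]$. The $h_1$-chart of the blow-up of $\A^n$ along $(h_1,\dots,h_l,y_n)$ is then $X\times\A^2$, with coordinates $\tau$ and $y_n/h_1$ on the second factor. The subset $X\times\{0\}$ lies over the origin. Since blowing up commutes with \'etale base change, the result follows from Theorem~\ref{thm:blowup}.
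\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
In the stated ranges $Y_\theta$ is smooth by \cite{BKR,CrawIshii,Ishii}; the case $n=1$ is trivial. For $d\geq2$, the subalgebra of a polynomial ring in $d$ variables that is spanned by $1$ and the monomials of degree at least two is not normal, and it has depth one at the origin. Apply Theorem~\ref{thm:toric} to its spectrum with $d=n$, and Theorem~\ref{thm:rational} with $d=n-2$.
\end{proof}

\begin{example}
The surface $X=\{z_1^2+z_2^3+z_3^7=0\}$ has function field $\Q(z_1^2/z_3^7,\,z_1/(z_2z_3))$. It is normal, and its singularity is not rational. By Theorem~\ref{thm:rational}, there is a finite subgroup of $\SL(4,\C)$ for which some coherent component has a normal point that is not a rational singularity. This cannot happen for an abelian group in any dimension, because normal toric varieties have rational singularities.
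\end{example}

\end{document}
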